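\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}

\def\D{\Delta}
\def\SS{\mathcal{S}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\Sym{\operatorname{Sym}}

\begin{document}
\title{On a conjecture by Nevo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $g$-algebra of a simplicial sphere without large missing faces has a Lefschetz property of its own. It follows that Nevo's lower bound conjecture, which interpolates between the generalized lower bound theorem and Gal's conjecture, holds for all $(d-1)$-spheres with no missing face of dimension larger than $i$, provided that $i\geq d/2$.
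\end{abstract}
\maketitle

\section{Introduction}

A conjecture of Eran Nevo \cite[Conjecture 1.5]{Ne} predicts how the $h$-vector of a simplicial sphere is constrained by the degrees in which its Stanley-Reisner ideal is generated. Let $\SS(i,d-1)$ be the class of $(d-1)$-dimensional homology spheres over $\mathbb{F}_2$ with no missing face of dimension larger than $i$, that is, with $I_\D$ generated in degrees at most $i+1$. Here a homology sphere is a complex all of whose links, including that of the empty face, have the homology of spheres of the appropriate dimension. Every triangulation of a sphere is one. For $m=qi+s$ with $0\leq s<i$, put
\[P_m=(1+t+\cdots+t^i)^q(1+t+\cdots+t^s).\]
This is the $h$-polynomial of a join of boundaries of simplices of dimension at most $i$. By the Dehn-Sommerville relations, the $h$-polynomial of $\D\in\SS(i,d-1)$ has a unique expansion
\[h_\D(t)=\sum_{0\leq j\leq d/2} g^{(i)}_j\,t^jP_{d-2j},\]
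and the conjecture states that all the $g^{(i)}_j$ are nonnegative. For $i\geq d$ these are the usual numbers $g_j=h_j-h_{j-1}$, and the statement is the generalized lower bound theorem (\cite{St2} for polytopes, \cite{Ad,PP} for spheres). For $i=1$ it is Gal's conjecture on flag spheres \cite{Ga}.

Our main result is that the conjecture holds whenever $i\geq d/2$. With $r=d-i$, it then amounts to the inequalities
\begin{equation}\label{ineq}
g_0\leq g_1\leq\cdots\leq g_{\lfloor r/2\rfloor}\qquad\text{and}\qquad g_k\leq g_{r-k}\quad\text{for } 0\leq k\leq r/2,
\end{equation}
together with $g_k\geq 0$. We also show that these imply all other linear inequalities valid on $\SS(i,d-1)$, and we characterize the possible vectors $(g_0,\ldots,g_{\lfloor r/2\rfloor})$. All of this follows from Theorem \ref{main}, which holds for every $i$: the quotient $B$ of the face ring by $d+1$ generic linear forms admits a further Lefschetz element, in a range governed by the missing faces. We do not prove the conjecture for $i<d/2$, and Example \ref{ex} shows why the method stops there.

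The closest earlier results are those of Murai, Novik and Zheng \cite{MNZ}, who related the socle of $B$ to the missing faces, and the lower bounds on the $g$-numbers obtained by Novik and Zheng \cite{NZ}. Knowledge of the socle does not by itself give \eqref{ineq}, as Stanley's Gorenstein sequence $(1,13,12,13,1)$ shows \cite{St1}. The idea of differentiating with respect to generic coefficients in characteristic two is due to Papadakis and Petrotou \cite{PP}; see also \cite{APP,KX}. Their arguments use the volume map of a Gorenstein algebra, and $B$ is usually far from Gorenstein. We replace the volume map by the Frobenius splitting of the face ring, which goes back to Hochster and Roberts \cite{HR}.

Our starting point was the note of Caviglia, Constantinescu and Varbaro \cite{CCV}. They proved the Eisenbud-Green-Harris conjecture for quadratic monomial ideals, and so bounded the $h$-vectors of Cohen-Macaulay flag complexes from above. Nevo's conjecture asks for bounds in the opposite direction, for generators of any degree. The two approaches are combined in Corollary \ref{flag}.

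\section{The result}

Let $\D\in\SS(i,d-1)$ have vertex set $\{1,\ldots,n\}$, and let $\Bbbk$ be an infinite field of characteristic two. Take indeterminates $c_{jv}$, for $1\leq j\leq d+2$ and $1\leq v\leq n$, and set
\[K=\Bbbk(c_{jv}),\qquad S=K[x_1,\ldots,x_n],\qquad R=S/I_\D,\qquad \theta_j=\sum_{v=1}^n c_{jv}x_v.\]
Any $d$ of the forms $\theta_j$ are a regular sequence on $R$. The quotient $A$ of $R$ by them is an Artinian Gorenstein algebra with Hilbert function $(h_0,\ldots,h_d)$ and socle $A_d$; see \cite[Chapters II and III]{St3}. In particular,
\begin{equation}\label{socle}
\text{if $w\in A_t$, $t<d$, and $x_vw=0$ for all $v$, then $w=0$.}
\end{equation}

\begin{theorem}\label{main}
Let $\D\in\SS(i,d-1)$, let $e=\min\{d-i,\lfloor d/2\rfloor\}$, and let $B=R/(\theta_1,\ldots,\theta_{d+1})$. Then $\dim_K B_k=g_k$ for $k\leq d/2$, and the multiplication map
\[\theta_{d+2}^{\,a}\colon B_k\longrightarrow B_{k+a}\]
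is injective whenever $2k+a\leq e$.
\end{theorem}

\begin{proof}
We will prove a criterion for a generic linear form to be a Lefschetz element modulo $m$ other ones, and apply it first with $m=d$ and then with $m=d+1$.

Let $\partial_{jv}$ be the derivation of $R$ obtained by applying $\partial/\partial c_{jv}$ to the coefficients. It preserves degrees and kills all squares. Moreover $\partial_{jv}\theta_j=x_v$, and $\partial_{jv}\theta_{j'}=0$ for $j'\neq j$. For $m\in\{d,d+1\}$ we write
\[J=(\theta_1,\ldots,\theta_m)\subseteq R\qquad\text{and}\qquad J^{[2]}=(\theta_1^2,\ldots,\theta_m^2)\subseteq R.\]
Every $\partial_{jv}$ maps $J^{[2]}$ into itself. We call $f\in R$ \emph{constant} if $\partial_{jv}f=0$ for all $j\leq m$ and all $v$.

We will use the following fact:
\begin{equation}\label{split}
\text{if $u\in R$ and $u^2\in J^{[2]}$, then $u\in J$.}
\end{equation}
To see it, choose a $K^2$-linear map $\pi\colon K\to K^2$ with $\pi(1)=1$, where $K^2$ is the subfield of squares. Define an additive map $\varphi\colon S\to S$ by $\varphi(bx^{2\alpha})=\sqrt{\pi(b)}\,x^\alpha$, and let $\varphi$ vanish on the terms having an odd exponent. Then $\varphi(f^2f')=f\varphi(f')$ and $\varphi(1)=1$. Since $x^{2\alpha}$ and $x^\alpha$ have the same support, $\varphi$ preserves $I_\D$, and so it acts on $R$. Applying it to $u^2=\sum_j\theta_j^2f_j$ gives $u=\sum_j\theta_j\varphi(f_j)$.

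\medskip
\noindent\textit{Step 1: the criterion.} Let $\varepsilon\geq 1$ be an integer, and assume the following.
\begin{itemize}
\item[(a)] The Koszul homology $H_1(\theta_1,\ldots,\theta_m;R)$ vanishes in degrees $\leq\varepsilon$.
\item[(b)] The socle of $R/J$ vanishes in degrees $\leq\max\{\varepsilon-2,0\}$.
\item[(c)] Every constant homogeneous element of $J$ of degree $\leq\varepsilon$ lies in $J^2$.
\end{itemize}
We claim that $\theta_{m+1}^{\,a}\colon (R/J)_k\to(R/J)_{k+a}$ is injective whenever $2k+a\leq\varepsilon$.

Put $F_s=J^s+J^{[2]}$, and $\theta_T=\prod_{j\in T}\theta_j$ for $T\subseteq\{1,\ldots,m\}$. The ideal $F_s$ is generated by $J^{[2]}$ and the $\theta_T$ with $|T|=s$, so $F_{m+1}=J^{[2]}$. Let $W$ be a graded vector space complement of $J$ in $R$. The map $K[z_1,\ldots,z_m]\otimes_K W\to R$ given by $z_j\mapsto\theta_j$ is a minimal free cover of $R$ as a $K[z_1,\ldots,z_m]$-module. The minimal generators of its kernel are counted by $H_1(\theta_1,\ldots,\theta_m;R)$, so by (a) the map is bijective in degrees $\leq\varepsilon$. In these degrees $F_s$ corresponds to $\big((z_1,\ldots,z_m)^s+(z_1^2,\ldots,z_m^2)\big)\otimes W$. Hence, for homogeneous expressions of degree $\leq\varepsilon$,
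\begin{equation}\label{free}
\sum_{|T|=s-1}\theta_Ty_T\in F_s\quad\Longrightarrow\quad y_T\in J\ \text{ for all } T.
\end{equation}

We first strengthen (c) as follows:
\begin{equation}\label{const}
\text{every constant homogeneous $f\in J$ of degree $\leq\varepsilon$ lies in $J^{[2]}$.}
\end{equation}
By (c) we have $f\in F_2$. Suppose that $f\in F_s$ with $2\leq s\leq m$, and write
\[f\equiv\sum_{|T|=s}\theta_Tw_T \pmod{J^{[2]}},\]
where the $w_T$ are homogeneous of degree $\deg f-s\leq\varepsilon-2$. Apply $\partial_{jv}$ with $j\leq m$. As $\partial_{jv}f=0$ and $\theta_T\,\partial_{jv}w_T\in F_s$, we obtain
\[\sum_{T\ni j}\theta_{T\setminus\{j\}}\,x_vw_T\in F_s.\]
By \eqref{free}, $x_vw_T\in J$ for every $T$ containing $j$. Since $j$ and $v$ are arbitrary, each $w_T$ is in the socle of $R/J$, and (b) gives $w_T\in J$. Thus $f\in F_{s+1}$. Iterating, we reach $f\in F_{m+1}=J^{[2]}$, which proves \eqref{const}.

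Now let $\ell=\theta_{m+1}$, and suppose that the claim fails. Then there is $u\in R_k\setminus J$ such that $\ell^au\in J$ and $2k+a\leq\varepsilon$. Take $a\geq 1$ minimal for this $u$. The element $\ell^au^2$ lies in $J$ and is constant, so $\ell^au^2\in J^{[2]}$ by \eqref{const}. If $a\geq 2$, then $b=\lceil a/2\rceil$ is smaller than $a$, and $(\ell^bu)^2\in J^{[2]}$. By \eqref{split} we get $\ell^bu\in J$, against the choice of $a$. If $a=1$, applying $\partial_{m+1,v}$ to $\ell u^2$ gives $x_vu^2\in J^{[2]}$. Hence $(x_vu)^2\in J^{[2]}$, and $x_vu\in J$ by \eqref{split}. So $u$ is in the socle of $R/J$. But $2k+1\leq\varepsilon$ forces $k\leq\max\{\varepsilon-2,0\}$, and this contradicts (b).

\medskip
\noindent\textit{Step 2: the case $m=d$.} Take $\varepsilon=d$. Condition (a) holds because $\theta_1,\ldots,\theta_d$ is a regular sequence, and (b) is a case of \eqref{socle}. For (c), let $f=\sum_j\theta_jw_j$ be constant of degree $\leq d$. Applying $\partial_{jv}$ gives $x_vw_j\in J$ for all $v$, so $w_j\in J$ by \eqref{socle}.

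The criterion thus recovers the hard Lefschetz theorem in characteristic two (\cite{PP,APP,KX}). As the forms $\theta_j$ play symmetric roles, we may state it in this way. If $\ell$ is any one of $\theta_1,\ldots,\theta_{d+1}$ and $A$ is the quotient of $R$ by the other $d$, then
\begin{equation}\label{HL}
\ell^a\colon A_k\longrightarrow A_{k+a}\ \text{ is injective whenever } 2k+a\leq d.
\end{equation}
In particular $\dim_KB_k=g_k$ for $k\leq d/2$. From now on we may assume that $e\geq 1$.

\medskip
\noindent\textit{Step 3: the missing faces.} Let $A$ be as in \eqref{HL}, and let $0\leq t<d-i$. We claim:

\smallskip
\noindent $(*)$ if $w_1,\ldots,w_n\in A_t$ satisfy $x_uw_v=x_vw_u$ for all $u,v$, then there is $w'\in A_{t-1}$ with $w_v=x_vw'$ for all $v$.
\smallskip

\noindent This is the duality that underlies the computation of socles in \cite{MNZ}. Put $V=A_1$. If $\sum_vb_vx_v=0$ in $A$ with $b_v\in K$, then $x_u\sum_vb_vw_v=(\sum_vb_vx_v)w_u=0$ for all $u$, and $\sum_vb_vw_v=0$ by \eqref{socle}. So $x_v\mapsto w_v$ defines a linear map $V\to A_t$, which is a cocycle of the Koszul complex
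\[A_{t-1}\longrightarrow\Hom_K(V,A_t)\longrightarrow\Hom_K(\textstyle\bigwedge^2V,A_{t+1}).\]
We have to show that it is a coboundary. The perfect pairings $A_s\times A_{d-s}\to A_d\cong K$ identify the dual of this complex with
\[\textstyle\bigwedge^2V\otimes A_{d-t-1}\longrightarrow V\otimes A_{d-t}\longrightarrow A_{d-t+1},\]
whose homology in the middle is $\Tor_1^{\Sym V}(A,K)_{d-t+1}$. Now $\Sym V$ and $A$ are the quotients of $S$ and $R$ by the same $d$ linear forms, which are a regular sequence on both. Hence this homology equals $\Tor_1^S(R,K)_{d-t+1}$. It is zero, because $I_\D$ is generated in degrees at most $i+1<d-t+1$. This proves $(*)$.

\medskip
\noindent\textit{Step 4: the case $m=d+1$.} Take $\varepsilon=e$, so that $R/J=B$. It remains to verify the three conditions.

For (a) and (b), let $A=R/(\theta_1,\ldots,\theta_d)$ and $\ell=\theta_{d+1}$. By \eqref{HL}, multiplication by $\ell$ is injective on $A_t$ for $t\leq e-1$. Since $H_1(\theta_1,\ldots,\theta_{d+1};R)\cong(0:_A\ell)(-1)$, condition (a) follows.

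Let $w\in A_t$, with $t\leq e-2$, represent an element of the socle of $B=A/\ell A$, and write $x_vw=\ell w_v$ with $w_v\in A_t$. Then $\ell(x_uw_v-x_vw_u)=0$. As $\ell$ is injective on $A_{t+1}$, we have $x_uw_v=x_vw_u$. By $(*)$ we can write $w_v=x_vw'$, so $x_v(w-\ell w')=0$ for all $v$, and $w=\ell w'$ by \eqref{socle}. There is also no socle in degree $0$. Indeed $i<d$, so $\D$ is not the boundary of a simplex, and $\dim_KB_1=n-d-1>0$. Thus (b) holds.

For (c), let $f=\sum_{j\leq d+1}\theta_jf_j$ be constant, with the $f_j$ homogeneous of degree $t\leq e-1$. We show that each $f_j$ lies in $J$. Fix $j$, put $\ell=\theta_j$, and let $A$ now be the quotient of $R$ by the other $d$ generators of $J$. The derivations $\partial_v=\partial_{jv}$ kill those generators, so they act on $A$. In $A$ we have $f=\ell w$, where $w$ is the image of $f_j$. Applying $\partial_v$, and then $\partial_u$ with $u\neq v$, we find
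\begin{align}
x_vw&=\ell\,\partial_vw,\label{first}\\
x_v\,\partial_uw&=x_u\,\partial_vw+\ell\,\partial_u\partial_vw.\label{second}
\end{align}
Multiplying \eqref{second} by $\ell$ and using \eqref{first} gives $\ell^2\,\partial_u\partial_vw=0$. Since $2t+2\leq 2e\leq d$, \eqref{HL} yields $\partial_u\partial_vw=0$. By \eqref{second}, the elements $\partial_vw$ satisfy the hypothesis of $(*)$, and $t<d-i$. So $\partial_vw=x_vw'$ for some $w'\in A_{t-1}$. Then \eqref{first} reads $x_v(w-\ell w')=0$, and $w=\ell w'$ by \eqref{socle}. This means that $f_j\in J$. Hence $f\in J^2$, and the criterion applies.
\end{proof}

When $i<d/2$, the number $e$ in Theorem \ref{main} cannot be replaced by $d-i$.

\begin{example}\label{ex}
The join of three boundaries of triangles belongs to $\SS(2,5)$. Its $h$-vector is $(1,3,6,7,6,3,1)$ and its $g$-vector is $(1,2,3,1)$. Here $d-i=4$, but there is no injective map $B_1\to B_3$. For $\SS(2,5)$ the last of Nevo's inequalities is $g_3+g_0\geq g_1$. It holds with equality in this example, and it no longer compares just two components of $B$.
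\end{example}

We can now settle Nevo's conjecture in the announced range. By an $M$-sequence we mean an initial segment of the Hilbert function of a standard graded algebra.

\begin{corollary}\label{nevo}
Let $i<d\leq 2i$ and $r=d-i$. Then $g^{(i)}_j(\D)\geq 0$ for all $\D\in\SS(i,d-1)$ and all $j$. Furthermore:
\begin{enumerate}
\item the closed convex hull of the $h$-polynomials of the spheres in $\SS(i,d-1)$ is the simplicial cone
\[P_d+\sum_{1\leq j\leq d/2}\mathbb{R}_{\geq 0}\,t^jP_{d-2j};\]
\item the vectors $(g_0,\,g_1-g_0,\ldots,\,g_{\lfloor r/2\rfloor}-g_{\lfloor r/2\rfloor-1})$ of the spheres in $\SS(i,d-1)$ are exactly the $M$-sequences of that length.
\end{enumerate}
\end{corollary}

\begin{proof}
If $2j\leq r$, then $P_{d-2j}=(1+\cdots+t^i)(1+\cdots+t^{r-2j})$. If $r<2j\leq d$, then $P_{d-2j}=1+\cdots+t^{d-2j}$. Since $i\geq d/2$, modulo $t^{\lfloor d/2\rfloor+1}$ the polynomial $(1-t)t^jP_{d-2j}$ equals $t^j+\cdots+t^{r-j}$ in the first case and $t^j$ in the second. Comparing coefficients in $(1-t)h_\D(t)$, and setting $g_k=0$ for $k<0$, we get
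\begin{equation}\label{formula}
g^{(i)}_k=\begin{cases} g_k-g_{k-1}&\text{if } 2k\leq r,\\ g_k-g_{r-k}&\text{if } r<2k\leq d.\end{cases}
\end{equation}
Theorem \ref{main} holds with $e=r$. It provides injections $B_{k-1}\to B_k$ for $2k\leq r$, and $B_{r-k}\to B_k$ for $r/2<k\leq r$. For $k=0$ and for $k>r$ we simply have $g_k^{(i)}=\dim_KB_k$. So all the numbers in \eqref{formula} are nonnegative.

(1) We have just shown that the convex hull lies in the cone, and the apex $P_d$ is attained by a join of boundaries of simplices. Fix $j$ with $1\leq j\leq d/2$, and let $C_N$ be the boundary of the cyclic $2j$-polytope with $N\geq 2j+2$ vertices. Its missing faces have dimension $j\leq i$. Its $h$-vector is symmetric, with $h_k=\binom{N-2j+k-1}{k}$ for $k\leq j$. Hence $h_j(C_N)\to\infty$ and $h_{C_N}(t)/h_j(C_N)\to t^j$ as $N\to\infty$. Joining $C_N$ with boundaries of simplices of dimension at most $i$, we obtain spheres in $\SS(i,d-1)$ with $h$-polynomials $h_{C_N}(t)P_{d-2j}$. Therefore the closed convex hull contains the ray from $P_d$ in the direction $t^jP_{d-2j}$.

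(2) By Theorem \ref{main}, the vector in question is an initial segment of the Hilbert function of $B/\theta_{d+2}B$. Conversely, by the theorem of Billera and Lee \cite{BL}, every $M$-sequence $(m_0,\ldots,m_{\lfloor r/2\rfloor})$ is the $g$-vector of the boundary $\Gamma$ of a simplicial $r$-polytope. The missing faces of $\Gamma$ have dimension at most $r\leq i$. So the join of $\Gamma$ with the boundary of an $i$-simplex lies in $\SS(i,d-1)$. Its $h$-polynomial is $(1+\cdots+t^i)h_\Gamma(t)=\sum_jm_jt^jP_{d-2j}$, and \eqref{formula} completes the proof.
\end{proof}

For flag spheres, the regular sequence constructed in \cite{CCV} upgrades Macaulay's conditions on the second differences of the $h$-vector to those of Kruskal and Katona.

\begin{corollary}\label{flag}
Let $\D$ be a flag homology $(d-1)$-sphere over $\mathbb{F}_2$ with $d\geq 2$, and let $s=\lfloor (d+2)/4\rfloor$. Then $(g_0,\,g_1-g_0,\ldots,\,g_s-g_{s-1})$ is the $f$-vector of a simplicial complex.
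\end{corollary}

\begin{proof}
Here $e=\lfloor d/2\rfloor$ and $s=\lceil e/2\rceil$. By Theorem \ref{main}, our vector is the Hilbert function of $B/\theta_{d+2}B$ in degrees $\leq s$. The proof of \cite[Theorem 2.1]{CCV} shows that $I_\D$ contains a regular sequence of $n-d$ quadrics, each a product of two linear forms with coefficients in $\Bbbk$. Their zero set is a union of $d$-dimensional linear spaces defined over $\Bbbk$, so it meets $\theta_1=\cdots=\theta_d=0$ only at the origin. Thus these quadrics remain a regular sequence in $S/(\theta_1,\ldots,\theta_d)$, a polynomial ring in $n-d$ variables.

By \cite[Corollary 4.3]{Ab}, a homogeneous ideal containing a maximal regular sequence of products of two linear forms has the Hilbert function of an ideal containing the squares of the variables. Passing to an initial ideal, we may take the latter to be monomial. The Hilbert function of $B/\theta_{d+2}B$ therefore counts the faces of a simplicial complex by cardinality. Its faces with at most $s$ vertices form the required complex.
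\end{proof}

\end{document}
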